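\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ib}{\mathbb{I}}
\newcommand{\sas}{\mathcal{S}\alpha\mathcal{S}}
\newcommand{\Za}{\mathrm{Z}_{\alpha}}
\newcommand{\uH}{\underline{H}}
\newcommand{\oH}{\overline{H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tH}{\widetilde{H}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\Lam{\Lambda}
\def\kap{\kappa}

\title{A short martingale proof of uniform and strong consistency for the Hurst function estimator of a Linear Multifractional Stable Motion}
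\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear Multifractional Stable Motion (LMSM) is a heavy-tailed process whose roughness is governed by a function $H(\cdot)$ of time. Ayache and Hamonier proved that ratios of power variations estimate the minimum of $H(\cdot)$ on an interval, and the whole function in uniform norm, with rates of convergence in $L^p(\Omega)$, $p\in(0,4]$, and almost surely.

We derive their four main theorems from a single inequality, which has a short proof. The fluctuations are bounded by Burkholder's inequality, and the bias by the convexity of a log-Laplace transform. No truncation, blocking, covariance estimate or wavelet expansion is needed. The same proof gives smaller stochastic error terms, and shows that almost sure consistency holds for every filter of order $L\ge2$ and every power $\be\in(0,1/4]$, without the condition $L>2/\be+1$.
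\end{abstract}

\medskip
{\it Running head}: A short proof of consistency for the Hurst function estimator

\medskip
{\it AMS Subject Classification}: 60G22, 60G52, 60G42, 62G05.

\section{Introduction}

The paths of Fractional Brownian Motion are equally rough everywhere. Multifractional processes \cite{PLV,BJR} let the roughness vary, by replacing the Hurst parameter with a function $H(\cdot)$. Recovering this function from a discretely observed path is a well studied problem for Gaussian models \cite{BCI,Coe,BS}; see also \cite{AB} for a model in which $H(\cdot)$ is random.

For the Linear Multifractional Stable Motion (LMSM) of Stoev and Taqqu \cite{ST04}, covariance estimates lead to strongly consistent wavelet estimators \cite{AH15}, and to pointwise estimators with rates in probability \cite{Dang}. Uniform convergence, with rates both in $L^p(\Omega)$ and almost surely, is due to Ayache and Hamonier \cite{AH17}. To our knowledge theirs is the only earlier proof of these results. It cuts the memory of each discrete variation at a lag $N^\delta$, sorts the truncated variations into independent families, bounds two tail probabilities, and then tunes $\delta$ and a deviation level for each theorem. The bias is handled by comparing two grids term by term, which calls for a Lipschitz estimate on the norm of a kernel. The proof also relies on a path property obtained in \cite{AH14} through wavelet series, and on a tail bound for suprema of stable processes. The goal of this article is to give a proof in which none of these steps occurs.

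Our main tool is not new. Expanding a functional of a moving average into martingale differences is a classical method \cite{Han,HH}, and the resulting type of moment bound appears in \cite{Wu07}. Together with the smoothing effect of conditional expectation, the method has been used for stationary sequences with infinite variance in \cite{Hs,Wu03,PT}. The closest work of this kind is that of Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite{BLP}, who use projections to obtain limit laws for power variations when the Hurst parameter is constant. We only need an upper bound, which is much easier and does not require stationarity. From \cite{AH17} we keep three ideas, all proved again below: freezing the Hurst function inside each variation, the kernel estimate \eqref{eq:kernel}, and the lower bound \eqref{eq:lower}.

Let us list the facts that we take for granted. Fix $\al\in(1,2)$, and let $\Za(ds)$ be an independently scattered symmetric $\al$-stable ($\sas$) random measure on $\R$ with Lebesgue control measure. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The integral $\Ib(f)=\int_\R f(s)\,\Za(ds)$ is linear in $f\in L^\al(\R)$, and integrals of functions with disjoint supports are independent. The characteristic function of $\Ib(f)$ is $\exp(-|\sigma\xi|^\al)$, where the scale $\sigma=\sigma(\Ib(f))$ equals $\|f\|_{L^\al(\R)}$. Moreover,
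\begin{equation}\label{eq:mom}
\E|\Ib(f)|^r=M(r)\,\|f\|_{L^\al(\R)}^r\qquad(0<r<\al),
\end{equation}
where $M(r)\in(0,\infty)$ does not depend on $f$; see \cite[Chapters 1 and 3]{SamTaq}. From martingale theory we use Doob's maximal inequality and Burkholder's inequality \cite{Bur}. The latter, followed by the triangle inequality in $L^{q/2}(\Omega)$, says that any finite sequence $(D_k)$ of martingale differences satisfies
\begin{equation}\label{eq:burk}
\Big\|\sum_k D_k\Big\|_q\le c_q\Big(\sum_k\|D_k\|_q^2\Big)^{1/2}\qquad(2\le q<\infty).
\end{equation}

Throughout, $H(\cdot)$ is a function on $[0,1]$, with minimum $\uH$ and maximum $\oH$, such that
\begin{equation}\label{eq:holder}
|H(t)-H(t')|\le c\,|t-t'|^{\rho}\quad\mbox{for all }t,t'\in[0,1],\qquad 1/\al<\uH\le\oH<\rho\le1 .
\end{equation}

\begin{Def}
The LMSM with Hurst function $H(\cdot)$ is the process $Y(t)=X(t,H(t))$, $t\in[0,1]$, where, for $(u,v)\in[0,1]\times[\uH,\oH]$,
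\begin{equation}\label{eq:X}
X(u,v)=\Ib(f_{u,v}),\qquad f_{u,v}(s)=(u-s)_+^{v-1/\al}-(-s)_+^{v-1/\al}.
\end{equation}
Here $(x)_+^\kap$ stands for $x^\kap$ when $x>0$, and for $0$ otherwise.
\end{Def}

\begin{Rem}
The letter $c$ denotes a positive constant that may change from line to line. It may depend on $\al$, on $H(\cdot)$, and on the parameters $\be$, $L$, $q$ introduced below, but never on $N$, $I$ or $p$.
\end{Rem}

\section{The main results: statements and outline of the proofs}

Fix $\be\in(0,1/4]$ and an integer $L\ge2$. The letter $I$ denotes a compact subinterval of $[0,1]$ of length $\la(I)>0$. We first estimate $\uH(I)=\min_{t\in I}H(t)$. With $a_l=(-1)^{L-l}\binom Ll$, set
\[
d_{N,k}=\sum_{l=0}^L a_l\,Y\Big(\frac{k+l}N\Big),\qquad
\nu_N(I)=\big\{k\in\{0,\dots,N-L\}:k/N\in I\big\},
\]
\begin{equation}\label{eq:est}
V_N(I)=\frac1{|\nu_N(I)|}\sum_{k\in\nu_N(I)}|d_{N,k}|^\be,\qquad
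\hH_N(I)=\Pi\Big(\frac1\be\log_2\frac{V_N(I)}{V_{2N}(I)}\Big),
\end{equation}
where $\Pi(x)=\min\{1,\max\{x,1/2\}\}$. This is the estimator $\hH_N^\be(I)$ of \cite{AH17}, where the ratio is equivalently clipped to $[2^{\be/2},2^\be]$. If $V_N(I)V_{2N}(I)=0$, it may be given any value in $[1/2,1]$.

The rates are expressed through
\[
\tau=\be(\rho-\oH),\qquad
B_N(x)=\min\Big\{\frac{\log\log N}{\log N},\,x^\rho\Big\},\qquad
\Lam=\frac{2\be(L-1)}{(p+4)\be(L-1)+2(p+1)},
\]
and
\begin{align*}
Q_{N,p}(x)&=N^{-p\Lam}(\log N)^{8(1-\Lam)}\,x^{-4(1-\Lam)}\max\big\{x^2,N^{-(p+4)\Lam}\big\},\\
Q^*_{N,p}(x)&=(\log N)^4\,(Nx)^{-\min\{p/2,1\}}.
\end{align*}
The quantity $Q_{N,p}$ is the one in \cite{AH17}; we will see in \eqref{eq:QQ} that $Q^*_{N,p}$ is smaller. Each of the four theorems below contains the theorem with the same number in the arXiv version of \cite{AH17}.

\begin{Theo}\label{th:1}
For every $p\in(0,4]$, every $I$, and every integer $N\ge3$ such that
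\begin{equation}\label{eq:adm}
\la(I)\ge4(L+1)N^{-1}(\log N)^2,
\end{equation}
one has
\[
\E\big|\hH_N(I)-\uH(I)\big|^p\le c\Big(B_N(\la(I))^p+N^{-p\tau}+Q_{N,p}(\la(I))\Big).
\]
The same is true with $Q^*_{N,p}$ in place of $Q_{N,p}$.
\end{Theo}

The next result is proved in \cite{AH17} under the extra assumption $L>2/\be+1$.

\begin{Theo}\label{th:2}
For every $I$ there is an almost surely finite random variable $C$ such that, almost surely, for all $N\ge3$ satisfying \eqref{eq:adm},
\[
\big|\hH_N(I)-\uH(I)\big|\le C\,\frac{\log\log N}{\log N}.
\]
\end{Theo}

Let us outline the argument.
\begin{enumerate}
\item In each $d_{N,k}$ we freeze $H(\cdot)$ at a point near $k/N$, chosen by the mean value theorem. The expectation of the frozen version of $V_N(I)$ is then \emph{exactly} an integral $\mu_N(I)$ over $I$, so that the grid disappears from the study of the bias.
\item The function $\log\mu_N(I)$ is convex in $\log N$. Comparing two of its chords gives the bias $\log\log N/\log N$.
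\item Averaging over the most recent noise turns $|x|^\be$ into a Lipschitz function. Because of this, the martingale differences of a frozen variation have summable norms, however small $\be$ is, and \eqref{eq:burk} bounds the fluctuations.
\end{enumerate}

We turn to the estimation of the whole function $H(\cdot)$.

\begin{Def}\label{def:2}
Let $N_0$ be the least integer $N\ge2$ with $9(L+1)N^{-1}(\log N)^2\le1$. Let $(\theta_N)_{N\ge N_0}$ be a sequence which tends to zero and satisfies
\[
4(L+1)N^{-1}(\log N)^2\le\theta_N\le1/2 .
\]
Put $i_N=\lfloor\theta_N^{-1}\rfloor-1$, $\I_{N,i}=[i\theta_N,(i+1)\theta_N]$ for $0\le i<i_N$, and $\I_{N,i_N}=[i_N\theta_N,1]$. The estimator $\tH_N$ is the continuous function on $[0,1]$ which equals $\hH_N(\I_{N,i})$ at $i\theta_N$ for $0\le i\le i_N$, is affine on each $\I_{N,i}$, and is constant on $\I_{N,i_N}$.
\end{Def}

Below, $\|\cdot\|_\infty$ is the uniform norm on $[0,1]$.

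\begin{Theo}\label{th:3}
For every $p\in(0,4]$ and $N\ge N_0$,
\[
\E\|\tH_N-H\|_\infty^p\le c\Big(\theta_N^{p\rho}+N^{-p\tau}+\theta_N^{-1}Q_{N,p}(\theta_N)\Big),
\]
and the same is true with $Q^*_{N,p}$ in place of $Q_{N,p}$. The left-hand side tends to zero whenever $N^{p\Lam/(3-4\Lam)}\,\theta_N\to+\infty$.
\end{Theo}

The range of moments that we can control is given by
\begin{equation}\label{eq:qstar}
q_*=\min\big\{\al/\be,\ 1+\al(L-\oH)\big\}>\min\{4,L\}\ge2 .
\end{equation}

\begin{Theo}\label{th:4}
Let $2\le q<q_*$ and $\varepsilon_N=\theta_N^{-1/2-1/q}\,N^{-1/2+1/q}(\log N)^3$. There is an almost surely finite random variable $C$ such that, almost surely, for all $N\ge N_0$,
\begin{equation}\label{eq:th4}
\|\tH_N-H\|_\infty\le C\big(\varepsilon_N+N^{-\tau}+\theta_N^\rho\big).
\end{equation}
In particular, if $L>2/\be+1$, then \eqref{eq:th4} holds with $\varepsilon_N$ replaced by $\theta_N^{-1}N^{-\frac{\be(L-1)-2}{4\be(L-1)+2}}$.
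\end{Theo}

The last assertion is the rate of \cite{AH17}. Finally, consider the H\"older norm
\[
\|f\|_{\mathcal C^b}=\|f\|_\infty+\sup_{t\ne t'}\frac{|f(t)-f(t')|}{|t-t'|^b}.
\]
The following result contains the two corollaries of \cite{AH17}, in which $b<\rho/(1+\rho)$.

\begin{Cor}\label{cor}
Assume that $\theta_N\log N$ stays between two positive constants, and let $0<b<\rho$. Then $\|\tH_N-H\|_{\mathcal C^b}=O\big((\log N)^{b-\rho}\big)$, almost surely and in $L^p(\Omega)$ for every $p\in(0,4]$.
\end{Cor}

\begin{proof}
Let $f=\tH_N-H$. The slopes of $\tH_N$ are at most $(2\|f\|_\infty+c\,\theta_N^\rho)/\theta_N$ in absolute value. Together with \eqref{eq:holder}, this gives
\[
|f(t)-f(t')|\le c\,\big(\|f\|_\infty+\theta_N^\rho\big)\big(|t-t'|/\theta_N\big)^b
\]
for $|t-t'|\le\theta_N$, and the same inequality is trivial for $|t-t'|>\theta_N$. Hence $\|f\|_{\mathcal C^b}\le c\,\theta_N^{-b}(\|f\|_\infty+\theta_N^\rho)$. By Theorem~\ref{th:3}, and Theorem~\ref{th:4} with $q>2$, one has $\|f\|_\infty=O(\theta_N^\rho)$ in both senses.
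\end{proof}

Section~\ref{sec:key} proves the inequality on which everything rests. Sections~\ref{sec:4} and~\ref{sec:5} deduce the four theorems from it.

\section{The key inequality}\label{sec:key}

This section is devoted to the following lemma. The three terms in \eqref{eq:key} are the bias, the cost of freezing $H(\cdot)$, and the fluctuation.

\begin{Lem}\label{lem:key}
There is an integrable random variable $A\ge0$ with the following property. Whenever $N\la(I)\ge2L$, one has almost surely
\begin{equation}\label{eq:key}
\big|\hH_N(I)-\uH(I)\big|\le c\,B_N(\la(I))+c\,A^\be N^{-\tau}+R_N(I),
\end{equation}
where the random variable $R_N(I)$ takes its values in $[0,1]$ and satisfies, for each $q\in[2,q_*)$,
\begin{equation}\label{eq:R}
\|R_N(I)\|_q\le c\,(\log N)^2\big(N\la(I)\big)^{-1/2}.
\end{equation}
\end{Lem}

We need one auxiliary lemma for each term. For $v\in[\uH,\oH]$ we write $\kap=v-1/\al$; this number stays in a compact subset of $(0,1/2)$. Since $\sum_la_l=0$, the variations with frozen Hurst parameter $v$ are
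\begin{equation}\label{eq:Delta}
\Delta_{N,k}(v)=\sum_{l=0}^La_l\,X\Big(\frac{k+l}N,v\Big)=N^{-v}\int_\R N^{1/\al}\varphi_v(k+L-Ns)\,\Za(ds),
\end{equation}
where $\varphi_v(x)=\sum_{l=0}^La_l(x+l-L)_+^{\kap}$. With $m=L+1/\al-\oH>1$, one has, uniformly in $v$,
\begin{equation}\label{eq:kernel}
\varphi_v(x)=(x)_+^{\kap}\quad\mbox{for }x\le1,\qquad|\varphi_v(x)|\le c\,(1+x)^{-m}\quad\mbox{for }x\ge0 .
\end{equation}
Only the bound for $x>2L$ needs a comment. There, $\varphi_v(x)$ is an $L$-th finite difference of $y\mapsto y^\kap$, so it equals the $L$-th derivative of this function at some point of $[x-L,x]$. By \eqref{eq:mom} and \eqref{eq:Delta},
\begin{equation}\label{eq:w}
\E|\Delta_{N,k}(v)|^\be=w(v)N^{-\be v},\qquad\mbox{where }w(v)=M(\be)\|\varphi_v\|_{L^\al(\R)}^\be .
\end{equation}
By \eqref{eq:kernel} and dominated convergence, $w$ is positive and continuous on $[\uH,\oH]$.

We begin with the fluctuation.

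\begin{Lem}\label{lem:mart}
Let $2\le q<q_*$. Uniformly over all sets $\nu\subseteq\{0,\dots,N-L\}$ and all numbers $v_k\in[\uH,\oH]$,
\[
\Big\|\sum_{k\in\nu}\Big(|\Delta_{N,k}(v_k)|^\be-\E|\Delta_{N,k}(v_k)|^\be\Big)\Big\|_q\le c\,\Big(\sum_{k\in\nu}N^{-2\be v_k}\Big)^{1/2}.
\]
\end{Lem}

\begin{proof}
Since $q_*=\al\min\{1/\be,m\}$, we can fix $\ga$ such that
\[
\max\{\be,1/m\}<\ga<\al/q<1 .
\]
Let $\F_i$ be the $\sigma$-field generated by the restriction of $\Za$ to $(-\infty,i/N]$. Let $U_k=N^{v_k}\Delta_{N,k}(v_k)$ be the stochastic integral in \eqref{eq:Delta}. For $j\ge0$, let $P_{k,j}$ be the same integral taken over $s\le(k+L-j)/N$. By \eqref{eq:kernel}, $P_{k,0}=U_k$, $\sigma(P_{k,j})\to0$ as $j\to\infty$, and
\begin{equation}\label{eq:cell}
\sigma(P_{k,j}-P_{k,j+1})=\|\varphi_{v_k}\|_{L^\al(j,j+1)}\le c\,(1+j)^{-m}.
\end{equation}
The variable $P_{k,j}$ is $\F_{k+L-j}$-measurable, and $U_k-P_{k,j}$ is independent of $\F_{k+L-j}$. Therefore
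\[
\E\big(|U_k|^\be\,\big|\,\F_{k+L-j}\big)=g_{k,j}(P_{k,j}),\qquad\mbox{where }g_{k,j}(x)=\E|x+U_k-P_{k,j}|^\be .
\]

Clearly $|g_{k,j}(x)-g_{k,j}(y)|\le|x-y|^\be$. For $j\ge1$ the scale of $U_k-P_{k,j}$ is at least $\|\varphi_{v_k}\|_{L^\al(0,1)}=(\al v_k)^{-1/\al}\ge1/2$. By Fourier inversion, its density is then bounded by a constant $c$, so that
\[
\E|z+U_k-P_{k,j}|^{\be-1}\le1+c\int_{-1}^1|y|^{\be-1}dy\qquad\mbox{for all }z\in\R .
\]
Integrating in $z$ shows that $g_{k,j}$ is Lipschitz, uniformly in $k$ and $j\ge1$. Hence
\begin{equation}\label{eq:smooth}
|g_{k,j}(x)-g_{k,j}(y)|\le c\min\big\{|x-y|^\be,|x-y|\big\}\le c\,|x-y|^\ga\qquad(j\ge1).
\end{equation}

Now set $D_{k,j}=g_{k,j}(P_{k,j})-g_{k,j+1}(P_{k,j+1})$. These differences telescope to
\[
|U_k|^\be-\E|U_k|^\be=\sum_{j\ge0}D_{k,j}\qquad\mbox{in }L^q(\Omega),
\]
because $\big\|g_{k,j}(P_{k,j})-\E|U_k|^\be\big\|_q\le2\|g_{k,j}(P_{k,j})-g_{k,j}(0)\|_q\le c\,\sigma(P_{k,j})^\be\to0$. Moreover,
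\[
D_{k,j}=G-\E(G\,|\,\F_{k+L-j-1}),\qquad\mbox{with }G=g_{k,j}(P_{k,j})-g_{k,j}(P_{k,j+1}).
\]
Since $\ga q<\al$, it follows from \eqref{eq:smooth}, \eqref{eq:mom} and \eqref{eq:cell} that
\[
\|D_{k,j}\|_q\le2\|G\|_q\le c\,(1+j)^{-\ga m};
\]
for $j=0$ one uses the exponent $\be$ in place of $\ga$ to bound $\|G\|_q$ by a constant. For each fixed $j$, $(D_{k,j})_k$ is a sequence of martingale differences for the filtration $(\F_{k+L-j})_k$. So, by \eqref{eq:burk}, the norm in the lemma is at most
\[
\sum_{j\ge0}\Big\|\sum_{k\in\nu}N^{-\be v_k}D_{k,j}\Big\|_q\le c\,\Big(\sum_{k\in\nu}N^{-2\be v_k}\Big)^{1/2}\sum_{j\ge0}(1+j)^{-\ga m}.
\]
The last series converges, since $\ga m>1$.
\end{proof}

Next comes the bias. Define the deterministic quantities
\[
\mu_N(I)=\frac1{\la(I)}\int_Iw(H(t))\,N^{-\be H(t)}\,dt,\qquad h_N(I)=\frac1\be\log_2\frac{\mu_N(I)}{\mu_{2N}(I)} .
\]

\begin{Lem}\label{lem:bias}
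For every $I$ and $N\ge4$,
\begin{equation}\label{eq:lower}
c\,\mu_N(I)\ge\max\big\{N^{-\be\oH},\ N^{-\be\uH(I)}(\log N)^{-2}\big\}.
\end{equation}
Moreover, $h_N(I)\in[1/2,1]$ and $0\le h_N(I)-\uH(I)\le c\,B_N(\la(I))$.
\end{Lem}

\begin{proof}
The first bound in \eqref{eq:lower} is obvious. For the second one, integrate only over a subinterval of $I$ of length $\la(I)(\log N)^{-2}$ containing a point where $H(\cdot)$ equals $\uH(I)$. On this subinterval $H(t)-\uH(I)\le c/\log N$, since $\rho>1/2$.

The ratio $\mu_{2N}(I)/\mu_N(I)$ is a weighted mean of $2^{-\be H(t)}$ over $I$. Thus $h_N(I)$ lies between the minimum and the maximum of $H(\cdot)$ on $I$. In particular, $h_N(I)\in[1/2,1]$ and $0\le h_N(I)-\uH(I)\le c\,\la(I)^\rho$. Finally, by H\"older's inequality, the function
\[
\psi(x)=\log\Big(\frac1{\la(I)}\int_Iw(H(t))\,e^{-\be x(H(t)-\uH(I))}\,dt\Big)
\]
is convex. Comparing its chords over $[0,\log N]$ and $[\log N,\log2N]$, and using \eqref{eq:lower}, we get
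\[
\be\big(h_N(I)-\uH(I)\big)=\frac{\psi(\log N)-\psi(\log2N)}{\log2}\le\frac{\psi(0)-\psi(\log N)}{\log N}\le\frac{c+2\log\log N}{\log N}.\qedhere
\]
\end{proof}

The third lemma controls the cost of freezing. The Lipschitz property in it is known \cite{AH14}. We prove it by integration by parts, a device used for fractional stable motions in \cite{Tak,ST05}. The choice of a version of $X$ is immaterial, since the estimators involve only countably many values of $X$.

\begin{Lem}\label{lem:lip}
There are a version of $X$ and an integrable random variable $A$ such that $|X(u,v)-X(u,v')|\le A\,|v-v'|$ for all $u\in[0,1]$ and $v,v'\in[\uH,\oH]$.
\end{Lem}

\begin{proof}
Let $e_r=\mathbf 1_{(0,r]}$ for $r\ge0$ and $e_r=-\mathbf 1_{(r,0]}$ for $r<0$. Let $Z(r)$ be a c\`adl\`ag version of the L\'evy process $\Ib(e_r)$. The function $f_{u,v}$ in \eqref{eq:X} is absolutely continuous and vanishes at $\pm\infty$, so
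\[
f_{u,v}=\int_\R K(u,v,r)\,e_r\,dr,\qquad K(u,v,r)=-f_{u,v}'(r)=\kap\,(u-r)_+^{\kap-1}-\kap\,(-r)_+^{\kap-1}.
\]
This is a Bochner integral in $L^\al(\R)$, because $|K(u,v,r)|\,|r|^{1/\al}$ is locally integrable, vanishes for $r>1$, and is $O(|r|^{v-2})$ at $-\infty$. Applying the bounded linear map $\Ib:L^\al(\R)\to L^1(\Omega)$ gives $X(u,v)=\int_\R K(u,v,r)Z(r)\,dr$ almost surely. We take the right-hand side as our version.

One has $\partial_vK(u,v,r)=\chi(u-r)-\chi(-r)$, where $\chi(x)=x^{\kap-1}(1+\kap\log x)$ for $x>0$ and $\chi(x)=0$ otherwise. Uniformly in $v$, $\int_0^2|\chi(x)|\,dx\le c$, and $|\chi'(x)|\le x^{\kap-2}(1+\log x)$ for $x\ge1$. We use the first bound for $|r|\le1$, and the second one with the mean value theorem for $r<-1$. This shows that, for all $(u,v)$, the integral $\int_\R|\partial_vK(u,v,r)|\,|Z(r)|\,dr$ is at most
\[
A=c\sup_{|r|\le1}|Z(r)|+c\int_1^\infty r^{\oH-1/\al-2}\log(2r)\,|Z(-r)|\,dr .
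\]
The first term is integrable by Doob's inequality with an exponent in $(1,\al)$. So is the second one, since $\E|Z(-r)|=M(1)\,r^{1/\al}$ and $\oH<1$. Integrating in $v$ gives the result; on the null event $\{A=\infty\}$ we set $X=0$.
\end{proof}

We can now assemble the three pieces.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $I=[x,y]$ and $\la=y-x$, and drop $I$ from the notation for $\nu_N$, $V_N$, $\mu_N$ and $h_N$. The set $\nu_N$ consists of $n$ consecutive integers $k_0,\dots,k_1$, where $0\le k_0-Nx<1$ and $0\le Ny-k_1\le L$. Hence $|n-N\la|\le L$ and $n\ge N\la/2$. Cut $I$ into $n$ equal intervals $J_{k_0},\dots,J_{k_1}$, numbered from left to right. A point $t\in J_k$ has the form $x+z\la/n$ with $z\in[k-k_0,k-k_0+1]\subseteq[0,n]$, so
\begin{equation}\label{eq:near}
|Nt-k|\le|Nx-k_0|+\frac zn\,|N\la-n|+|z-(k-k_0)|\le L+2 .
\end{equation}
Choose $t_k\in J_k$ at which the continuous function $w(H(t))N^{-\be H(t)}$ equals its mean over $J_k$, and put
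\[
W_N=\frac1n\sum_{k\in\nu_N}\big|\Delta_{N,k}(H(t_k))\big|^\be,\qquad S_N=\Big|\frac{W_N}{\mu_N}-1\Big|.
\]
By \eqref{eq:w}, $\E W_N=\mu_N$. Since $H(t_k)\ge\uH(I)$, Lemma~\ref{lem:mart} and \eqref{eq:lower} give
\begin{equation}\label{eq:S}
\|S_N\|_q\le c\,n^{-1/2}N^{-\be\uH(I)}/\mu_N\le c\,(\log N)^2(N\la)^{-1/2}.
\end{equation}
By Lemma~\ref{lem:lip}, \eqref{eq:holder} and \eqref{eq:near}, $|d_{N,k}-\Delta_{N,k}(H(t_k))|\le c\,A\,N^{-\rho}$. Thus $|V_N-W_N|\le c\,A^\be N^{-\be\rho}$, and \eqref{eq:lower} yields
\begin{equation}\label{eq:V}
|V_N/\mu_N-1|\le c\,A^\be N^{-\tau}+S_N .
\end{equation}
The bounds \eqref{eq:S} and \eqref{eq:V} also hold with $2N$ in place of $N$.

Let $\eta=|V_N/\mu_N-1|+|V_{2N}/\mu_{2N}-1|$. We claim that
\begin{equation}\label{eq:clip}
\big|\hH_N(I)-h_N\big|\le\min\{1,3\eta/\be\}.
\end{equation}
Both $\hH_N(I)$ and $h_N$ lie in $[1/2,1]$, so only the case $\eta\le1/2$ needs a proof. In that case we use that $\Pi$ is $1$-Lipschitz and fixes $h_N$, and that $|\log_2(1+z)|\le3|z|$ for $|z|\le1/2$:
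\[
\be\,\big|\hH_N(I)-h_N\big|\le\big|\log_2(V_N/\mu_N)\big|+\big|\log_2(V_{2N}/\mu_{2N})\big|\le3\eta .
\]
Set $R_N(I)=\min\{1,3(S_N+S_{2N})/\be\}$. Then \eqref{eq:key} follows from \eqref{eq:clip}, \eqref{eq:V} and Lemma~\ref{lem:bias}, while \eqref{eq:R} follows from \eqref{eq:S}.
\end{proof}

\section{Proofs of Theorems~\ref{th:1} and~\ref{th:2}}\label{sec:4}

For $N\ge3$, condition \eqref{eq:adm} implies $N\la(I)\ge2L$, so Lemma~\ref{lem:key} applies.

\begin{proof}[Proof of Theorem~\ref{th:1}]
We use \eqref{eq:R} with $q=2$. By Jensen's inequality if $p\le2$, and because $R_N(I)\le1$ if $p\ge2$,
\begin{equation}\label{eq:Rp}
\E\big(R_N(I)^p\big)\le\Big(\E\big(R_N(I)^2\big)\Big)^{\min\{p/2,1\}}\le c\,Q^*_{N,p}(\la(I)).
\end{equation}
Also $\E(A^{p\be})\le1+\E A$, as $p\be\le1$. Raising \eqref{eq:key} to the power $p$ and taking expectations proves the theorem with $Q^*_{N,p}$, with a constant which is uniform in $p\in(0,4]$.

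It remains to compare the two rates. By definition, $0<\Lam<2/(p+4)$. Therefore $2-4\Lam>p\Lam$, $8(1-\Lam)>4$ and $p\Lam<\min\{p/2,1\}$. For $N\ge3$ and $1/N\le x\le1$, it follows that
\begin{equation}\label{eq:QQ}
Q_{N,p}(x)\ge(\log N)^4N^{-p\Lam}x^{-(2-4\Lam)}\ge(\log N)^4(Nx)^{-p\Lam}\ge Q^*_{N,p}(x),
\end{equation}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
By \eqref{eq:qstar} we can fix $q\in(2,q_*)$. Summing over the integers $N\ge3$ which satisfy \eqref{eq:adm}, we get from \eqref{eq:R} that
\[
\E\sum_N\big(R_N(I)\log N\big)^q\le c\,\la(I)^{-q/2}\sum_N(\log N)^{3q}N^{-q/2}<\infty .
\]
Thus $\sup_NR_N(I)\log N$ is almost surely finite, and \eqref{eq:key} gives the result.
\end{proof}

\section{Proofs of Theorems~\ref{th:3} and~\ref{th:4}}\label{sec:5}

There are at most $\theta_N^{-1}$ intervals $\I_{N,i}$. Their lengths lie in $[\theta_N,2\theta_N]$, so they satisfy \eqref{eq:adm}. Each value $\tH_N(t)$ is a convex combination of at most two of the $\hH_N(\I_{N,i})$, and the intervals involved are contained in $[t-3\theta_N,t+3\theta_N]$. Hence \eqref{eq:holder} and \eqref{eq:key} give, almost surely, for all $N\ge N_0$,
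\begin{equation}\label{eq:unif}
\|\tH_N-H\|_\infty\le c\,\theta_N^\rho+c\,A^\be N^{-\tau}+T_N,\qquad\mbox{where }T_N=\max_{0\le i\le i_N}R_N(\I_{N,i})\le1 .
\end{equation}
Bounding the maximum of the $q$-th powers by their sum, we get from \eqref{eq:R} that
\begin{equation}\label{eq:T}
\E(T_N^q)\le c\,\theta_N^{-1}(\log N)^{2q}(N\theta_N)^{-q/2}\qquad(2\le q<q_*).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:3}]
In the same way, \eqref{eq:Rp} and \eqref{eq:QQ} give
\[
\E(T_N^p)\le c\,\theta_N^{-1}Q^*_{N,p}(\theta_N)\le c\,\theta_N^{-1}Q_{N,p}(\theta_N).
\]
Both moment bounds now follow from \eqref{eq:unif}.

For the last assertion, note that $3-4\Lam>1+p\Lam>2p\Lam$, so the exponent $p\Lam/(3-4\Lam)$ is less than $1/2$. The assumption on $\theta_N$ and \eqref{eq:T} then imply that $\E(T_N^2)\le c\,(\log N)^4/(N\theta_N^2)\to0$. As $T_N\le1$, also $\E(T_N^p)\to0$, and we conclude by \eqref{eq:unif}.
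\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
By \eqref{eq:T} and the definition of $\varepsilon_N$,
\[
\E\sum_{N\ge N_0}(T_N/\varepsilon_N)^q\le c\sum_{N\ge N_0}\frac1{N(\log N)^q}<\infty .
\]
Thus $\sup_NT_N/\varepsilon_N$ is almost surely finite, and \eqref{eq:unif} gives \eqref{eq:th4}.

If $L>2/\be+1$, then $L\ge4$, and \eqref{eq:qstar} allows the choice $q=4$. Since $\frac{\be(L-1)-2}{4\be(L-1)+2}<\frac14$, we then have
\[
\varepsilon_N=\theta_N^{-3/4}N^{-1/4}(\log N)^3\le c\,\theta_N^{-1}N^{-\frac{\be(L-1)-2}{4\be(L-1)+2}}.\qedhere
\]
\end{proof}

\end{document}
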